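# Exact capacity and learning transitions of the strongly diluted perceptron

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sparse classification rule can be sought by minimizing the $L_0$ or the $L_1$ norm among the perceptrons that fit the data. Both problems are non-convex, and their typical behavior has been estimated with replicas. We solve them rigorously for Gaussian patterns when the fraction $\rho$ of non-zero couplings is small. The capacity of the optimally diluted perceptron is $\rho\,[\log_2(1/\rho)+\log_2\log_2(1/\rho)+C+o(1)]$, with an explicit constant $C$ strictly below the annealed value. The couplings at capacity follow an explicit law with bounded support and a linear pseudogap. We also obtain the limiting $L_0$ and $L_1$ learning curves for an arbitrary teacher distribution. For a ternary teacher, the $L_0$ student has a discontinuous transition located at the capacity, while the $L_1$ student needs $4\ln2$ times as many examples.

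## I. Introduction

When features outnumber examples, a few well-chosen features can reproduce almost any labeling. A sparse classifier that fits the data therefore indicates a real rule only if it is sparser than chance allows. Model selection is thus tied to a storage question: how many couplings are needed to memorize random labels?

Lage-Castellanos, Pagnani and Weigt [1] studied both questions for a continuous perceptron with $N$ inputs and $\alpha N$ examples. Their replica-symmetric calculation shows that $L_0$ and $L_1$ dilution do much better than thresholding an undiluted student. It also shows a window in which $L_0$ alone selects the model almost perfectly, and they read the onset of this window as a crossover. Related replica calculations appear in [2–4]. The most recent capacity estimate, by Xu, Ohzeki and Kabashima [5], counts separable supports with replicas. Its authors find their solution unstable in the relevant range.

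Rigorous results are coarser, or concern other students. Cover's theorem [6] and a union bound give an upper bound on the capacity. The VC dimension of sparse halfspaces is bounded within a factor of about two in [7], and recovery guarantees for consistent, linear-programming and maximum-margin estimators are given in [8–10]. All-or-nothing transitions are known in sparse regression [11,12]. Closest to our learning results, Luneau, Macris and Barbier [13] located such transitions to leading order for the Bayesian student who knows a discrete prior. The recent free-energy formulas for perceptrons [14] treat Ising and spherical couplings.

Here we treat the students of [1] without any ansatz. We use Gaussian patterns in place of binary ones, a change that leaves the replica predictions as they are. The main result is the capacity up to an error $o(\rho)$, together with the law of the couplings. It shows that the replica-symmetric capacity is asymptotically too large by a factor $4\ln2$. It also locates the onset of $L_0$ learning, which for small $\rho$ is a true discontinuity.

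Sec. II sets up the model and the basic entropy bound. Secs. III and IV treat non-diluted and diluted students, and Sec. V compares them. Sec. VI solves the memorization problem, and Sec. VII concludes. Four appendices contain the longer proofs.

## II. Generalization and entropy bounds

There are $M=\alpha N$ independent standard Gaussian patterns $\vec x^\mu\in\mathbb R^N$. The teacher $w^0$ is a unit vector supported on a set $S_0$ of size $k=\rho N$. Its non-zero entries are proportional to independent copies of a variable $G$ with $\mathbb EG^2=1$ and $P(G=0)=0$. The labels are $y^\mu=\mathrm{sign}(w^0\cdot\vec x^\mu)$. In the memorization problem the labels are fair coins, $S_0=\emptyset$, and $k=\rho N$ is the allowed number of couplings. Integer parts are ignored.

Let $X$ be the matrix with rows $\xi^\mu=y^\mu\vec x^\mu$. Its columns outside $S_0$ are standard Gaussian and independent of all other columns. We call them *fresh* until they are used.

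A *solution* is a unit vector with $Xw\ge0$. An $L_p$ *student* is a solution of minimal $L_p$ norm. Its overlap is $r=w\cdot w^0$, and its generalization error is $\arccos(r)/\pi$. Its *recall* is the fraction of $S_0$ in its support, and its *precision* is the fraction of its support in $S_0$. A set $S$ is *separable* if it supports a solution. By general position, it then almost surely supports a unique solution of maximal margin $\min_\mu\xi^\mu\cdot w>0$.

We write
$$L=\ln(1/\rho),\qquad \lambda=\lim_{\rho\to0}\frac{\alpha}{\rho\log_2(1/\rho)} .$$
"With high probability" (whp) refers to $N\to\infty$ at fixed $\rho$ and $\alpha$. A statement $Y\to c$ means that, for each $\varepsilon>0$ and every small enough fixed $\rho$, we have $|Y-c|\le\varepsilon$ whp, simultaneously for all students considered. The symbols $o$ and $O$ refer to this double limit, except that $o(N)$ and $o(\sqrt N)$ refer to fixed $\rho$. The variable $Z$ is standard Gaussian, with law $\gamma$, density $\varphi$ and distribution function $\Phi$. We put $R=\varphi/\Phi$.

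Besides textbook large deviations and Gaussian concentration, we use two results.

*Cover's bound* [6]. At most $2(eM/k)^k$ labelings of $M\ge k$ generic points in dimension at most $k$ are linearly separable.

*Gordon's inequality* [15]. Let $\Gamma,g,h$ be an independent standard Gaussian matrix and vectors, let $u,v$ range over compact sets, and let $\psi$ be continuous. Then
$$P\Big(\min_u\max_v\,[v\cdot\Gamma u+\psi(u,v)]\le0\Big)\le2P\Big(\min_u\max_v\,[\|u\|\,g\cdot v+\|v\|\,h\cdot u+\psi(u,v)]\le0\Big).$$

### A. The information function

Define
$$m_q(z)=2\Phi\Big(\frac{\sqrt q\,z}{\sqrt{1-q}}\Big),\qquad I(q)=\mathbb E[m_q(Z)\ln m_q(Z)].\tag{1}$$
Thus $I(q)$ is the mutual information between the sign of a standard Gaussian and a Gaussian component carrying a fraction $q$ of its variance. Appendix A shows that $I$ is strictly convex and increases from $0$ to $\ln2$. Moreover $I'(0)=1/\pi$, and $I'(q)$ is of order $(1-q)^{-1/2}$.

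Draw $q\in[0,1]$ with density $I'(q)/\ln2$, and let $\nu_*$ be the law of $g=\pm\sqrt{\ln2/I'(q)}$, with a fair sign. It has variance one and density
$$p_*(g)=\frac{I'(q)^{5/2}}{(\ln2)^{3/2}I''(q)},\qquad |g|\le\sqrt{\pi\ln2}.\tag{2}$$
Its relative entropy to the Gaussian is
$$D=\mathrm{KL}(\nu_*\|\gamma)=\tfrac12\ln(2\pi e)+\frac1{\ln2}\int_0^1I'\,\ln\frac{I'^{\,5/2}}{(\ln2)^{3/2}I''}\,dq>0 .$$
A rough quadrature by hand gives $D\approx0.48$; no proof uses this value. The central quantity of the paper is
$$\boxed{\ \alpha_c(\rho)=\rho\Big[\log_2\frac1\rho+\log_2\log_2\frac1\rho+\frac{2-D}{\ln2}\Big].\ }\tag{3}$$

For a law $\nu$ of second moment one, let $Q_\nu(x)$ be the part of that moment carried by the fraction $x$ of largest absolute values. By construction, $Q_*=Q_{\nu_*}$ is the inverse function of $I/\ln2$. Call $\nu$ *admissible* if $Q_\nu\le Q_*$. The admissible laws form a weakly compact set $\mathcal A$.

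**Lemma 1.** Every admissible $\nu$ satisfies $\mathrm{KL}(\nu\|\gamma)\ge D+\mathrm{KL}(\nu\|\nu_*)$.

The proof is in Appendix A.

### B. What irrelevant couplings can do

Each coupling outside $S_0$ can bias the training set by at most about $L$ nats.

**Lemma 2.** Let $0<\lambda<\infty$ and $\eta>0$, and let $f$ be bounded and Lipschitz. For small $\rho$, the following holds whp for all $u,v$ in the unit ball whose supports have a union of size at most $2k$. If $bk$ elements of that union lie outside $S_0$, then
$$\frac1M\sum_\mu f(\xi^\mu\!\cdot u,\xi^\mu\!\cdot v)\le\ln\mathbb E\,e^{f(\xi\cdot u,\xi\cdot v)}+\frac{b\ln2}\lambda+\eta .\tag{4}$$

*Proof.* There are at most $2^k\binom N{bk}\le e^{bkL+2k}$ unions with a given $b$. On each, the pairs $(u,v)$ have an $\eta'$-net of size $(3/\eta')^{4k}$. At a net point, the exponential Markov inequality shows that (4) with $\eta/2$ fails with probability at most $e^{-bkL-\eta M/3}$. Since $M/k\to\infty$, a union bound applies. The usual tail bound for Gaussian operator norms shows that whp every $M\times2k$ submatrix of $X$ has norm $O(\sqrt M)$. Leaving the net therefore changes each side of (4) by $O(\eta')$. ∎

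We use the lemma through limit points. If a claim failed, we could choose samples with $\rho\to0$ on which it fails, while (4) holds with $\eta\to0$ for each $f$ in a countable dense family. Along a subsequence, the empirical law of $(\xi^\mu\cdot u,\xi^\mu\cdot v)$, the population law and $b$ converge to some $\pi$, $\pi_0$ and $b$. The Donsker–Varadhan formula then gives
$$\mathrm{KL}(\pi\|\pi_0)\le b\ln2/\lambda .\tag{5}$$

The next lemma, proved in Appendix B, supplies the matching constructions.

**Lemma 3.** Let $0<\lambda<\infty$, and let $u\in\mathbb R^M$ be independent of $N/2$ fresh columns. Suppose that as $N\to\infty$ the empirical law of $u$ converges, with its second moment, to that of a fixed variable $U$. Whp there is a vector $v$ on those columns with $u+Xv>0$, which can be chosen to satisfy either of the following.

(a) $\|v\|_1\le\sqrt{M\,\mathbb EU_-^2/(2L)}+o(\sqrt k)$.

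(b) $\|v\|_0\le(M/L)\,[-\mathbb E\ln\Phi(U/\sqrt s)+o(1)]$, for any fixed $s>0$. This $v$ is found in polynomial time.

## III. Non-diluted generalization

The naive student draws a uniformly random solution and deletes the couplings below a threshold.

**Proposition.** If $\alpha=o(\sqrt\rho)$, every threshold that gives recall at least a fixed $\varepsilon>0$ gives precision $O(\rho/\varepsilon)$.

*Proof.* By rotation invariance, the law of the relative volume of the solution set is unchanged if the teacher is uniform on the sphere. The patterns cut the sphere into at most $2^M$ cells, so the teacher's cell has volume at least $2^{-M}/N$ whp.

A vector of overlap $r$ is a solution with probability $(\frac12+\frac1\pi\arcsin r)^M\le2^{-M}e^{M|r|}$. The density of $r$ on the sphere is at most $\sqrt Ne^{-(N-3)r^2/2}$. Hence the student has $|r|\le3\alpha$ whp.

Its component orthogonal to $w^0$ has a uniform direction. The rescaled couplings $\sqrt Nw_i$ are therefore asymptotically Gaussian, with a shift $rG_i/\sqrt\rho\to0$ on $S_0$. Any threshold keeps the same fraction of couplings inside and outside $S_0$, up to $o(1)$. ∎

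In particular, naive dilution fails at every finite $\lambda$.

## IV. Diluted generalization

### A. $L_1$ dilution

For $r=\cos\vartheta$ and an independent copy $Z'$ of $Z$, define
$$\chi(r)=\mathbb E\big(r|Z|+\sqrt{1-r^2}Z'\big)_-^2=\frac{\vartheta-\sin\vartheta\cos\vartheta}\pi,$$
$$\ell(r)=\min\{\mathbb E|W|:\ \mathbb EW^2\le1,\ \mathbb EWG\ge r\}.$$

**Theorem 1.** Let $0<\lambda<\infty$ and $K_\lambda(r)=\ell(r)+\sqrt{\lambda\chi(r)/(2\ln2)}$. The $L_1$ student satisfies $\|w\|_1/\sqrt k\to\min K_\lambda$, and the distance of its overlap from the minimizers of $K_\lambda$ tends to zero.

*Proof.* The empirical law of the teacher's entries converges with its second moment, and $\ell$ is monotone and continuous. So the least $L_1$ norm on $S_0$ of a vector in the unit ball with overlap at least $r$ is $\sqrt k(\ell(r)+o(1))$, uniformly in $r$.

Let $w_F$ be the part of $w$ outside $S_0$. Write $Xw=r|z|+\Gamma Pw$, where $P$ projects off $w^0$ and $z,\Gamma$ are independent and Gaussian. Apply Gordon's inequality to $-v\cdot Xw$, where $v\ge0$ is a unit vector and $w$ ranges over unit vectors with
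$$\sqrt{2L}\,\|w_F\|_1\le\sqrt M\big(\sqrt{\chi(r)}-\eta\big).$$
After maximizing over $v$, the auxiliary process equals $\sqrt{M\chi(r)}-h\cdot Pw+o(\sqrt N)$. Since $\mathbb E(|Z|-\sqrt{2L})_+^2\le\rho$,
$$h\cdot Pw\le\sqrt{2L}\|w_F\|_1+\|(|h_F|-\sqrt{2L})_+\|+2\|h_{S_0}\|\le\sqrt{2L}\|w_F\|_1+O(\sqrt k).$$
The auxiliary minimum is thus positive whp, and none of these $w$ is a solution. Every solution therefore has $\|w\|_1\ge\sqrt k(K_\lambda(r)-o(1))$.

Conversely, take the optimal vector on $S_0$ for a minimizing $r$. Complete it to a unit vector using one fresh coordinate, at $L_1$ cost at most one. Then add the correction of Lemma 3(a). The result has Euclidean norm at least one, so normalizing it does not increase its $L_1$ norm. ∎

### B. $L_0$ dilution

Let $Q^0$ be the function $Q_\nu$ of the law of $G$, and put
$$F_\lambda(x)=x+\lambda\Big[1-\frac{I(Q^0(x))}{\ln2}\Big],\qquad0\le x\le1 .$$
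The first term counts the teacher's couplings that are kept. The second counts the irrelevant couplings needed to memorize what remains unexplained.

**Theorem 2.** For $0<\lambda<\infty$, the $L_0$ student satisfies $\|w\|_0/k\to\min F_\lambda$. If the minimizer $x_*$ is unique, then
$$\text{recall}\to x_*,\qquad\text{precision}\to x_*/F_\lambda(x_*),\qquad r\to Q^0(x_*).$$

*Proof.* The teacher is a solution, so it suffices to consider solutions with at most $k$ couplings. Split such a solution as $w=u+v$, with $xk$ couplings in $S_0$ and $bk$ outside, and pass to a limit point. Let $s=\|v\|^2$ and $q=r^2/(1-s)$, with $q=0$ if $s=1$. By Cauchy–Schwarz, $q\le Q^0(x)$.

Under $\pi_0$ the two fields $U,V$ are independent, and $V\sim N(0,s)$. By (5) for the pair $(u,0)$, the law of $U$ is the same under $\pi$ and $\pi_0$. Also $U+V\ge0$ under $\pi$. For $s>0$, the chain rule for relative entropy gives
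$$\frac{b\ln2}\lambda\ge-\mathbb E\ln\Phi(U/\sqrt s)\ge\ln2-I(q).\tag{6}$$
The last step is Gibbs' inequality. The middle term is the logarithmic loss in predicting $y$ by $\Phi(u\cdot\vec x/\sqrt s)$, and the right side is the conditional entropy of $y$ given $u\cdot\vec x$.

Equality requires this predictor to be exact. This means that $s=1$ or $r\sqrt s=(1-s)\sqrt{1-q}$, and either case gives $r=q=1-s$. If $s=0$, finiteness of (5) forces $U\ge0$ almost surely, so $r=q=1$. In all cases,
$$x+b\ge x+\lambda\big[1-I(q)/\ln2\big]\ge F_\lambda(x),\tag{7}$$
and equality throughout implies $r=Q^0(x)$.

Conversely, fix $x<1$ and keep the $xk$ largest couplings of $w^0$. With $s=1-Q^0(x)$, the second inequality in (6) is an equality. Lemma 3(b) then gives a solution with $k(F_\lambda(x)+o(1))$ couplings. For $x=1$, use the teacher. ∎

For discrete teachers, $F_\lambda$ is proportional to the potential found in [13] for the Bayesian mutual information. Theorem 2 shows that the same potential governs a student who knows neither the prior nor $\rho$.

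If $G$ has a continuous positive density near zero, then $F_\lambda(1-u)=1-u+O(u^{3/2})$ for small $u$. The recall then stays below one at every finite $\lambda$.

## V. How large is the advantage of $L_0$?

Take the ternary teacher of [1], for which $G=\pm1$. Then $Q^0(x)=x$, and $F_\lambda$ is strictly concave with endpoint values $\lambda$ and $1$. The $L_0$ student therefore jumps at $\lambda=1$.

For $L_1$ we have $\ell(r)=\max(r,0)$, and negative $r$ is never optimal. On $(0,1)$,
$$2\chi\chi''-\chi'^2=\frac4{\pi^2}(\vartheta\cot\vartheta-1)<0 .$$
So $K_\lambda$ is strictly concave on $[0,1]$, with endpoint values $\sqrt{\lambda/(4\ln2)}$ and $1$. The limiting generalization errors are:

| Range of $\lambda$ | $L_0$ | $L_1$ |
|---|---|---|
| $0<\lambda<1$ | $1/2$ | $1/2$ |
| $1<\lambda<4\ln2$ | $0$ | $1/2$ |
| $\lambda>4\ln2$ | $0$ | $0$ |

For sparse teachers, the window of [1] thus runs from $\rho\log_2(1/\rho)$ to $4\rho\ln(1/\rho)$. Its lower edge can be located much more precisely.

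**Theorem 3.** Let $G=\pm1$ and $0<\varepsilon<1/2$. There is $\rho_0>0$ such that, for every fixed $\rho<\rho_0$ and $\alpha>0$, whp every $L_0$ student is of one of two kinds:

- *uninformed*, with recall and $|r|$ at most $\varepsilon$;
- *informed*, with recall, precision and $r$ at least $1-\varepsilon$.

All are uninformed if $\alpha\le\alpha_c(\rho)-\varepsilon\rho$. All are informed if $\alpha\ge\alpha_c(\rho)+\varepsilon\rho$.

At a fixed small $\rho$, the overlap passes from below $\varepsilon$ to above $1-\varepsilon$ without taking intermediate values. The onset of learning is therefore a first-order transition. The proof, in Appendix D, rests on the next section.

## VI. Memorization

For a unit vector $w$ supported in $S$, its *profile* is the empirical law of $\sqrt{|S|}\,w_i$, $i\in S$.

**Theorem 4.** Let the labels be random, fix $\varepsilon>0$, and let $\rho$ be small.

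(i) A solution with at most $\rho N$ couplings exists whp if $\alpha\le\alpha_c(\rho)-\varepsilon\rho$. Whp none exists if $\alpha\ge\alpha_c(\rho)+\varepsilon\rho$.

(ii) As $\alpha\to0$, the profile of every $L_0$ student on its support converges weakly to $\nu_*$.

(iii) If $\alpha\le(1-\varepsilon)\alpha_c(\rho)$, a polynomial-time algorithm finds a solution with at most $\rho N$ couplings whp.

Cover's bound alone would give (3) with $D=0$, so the annealed estimate is not sharp.

The replica-symmetric equations of [1] reduce to $\rho=P(|Z|>t)$ and $\alpha=2\mathbb E[Z^2;|Z|>t]$. They give $\alpha\sim4\rho L$ and a hard gap around zero in the coupling law. The true density (2) has no gap, and by (9) below it vanishes linearly at $g=0$.

The constant $D$ arises because each group of couplings must pay separately for the information it carries, much as in the generalized random energy model [16].

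**Lemma 4.** Let $\lambda=1$, and consider solutions supported in a set $S$ of size $k(1+o(1))$. Every limit point of their profiles is admissible. Two solutions on the same $S$ have overlap tending to one. The same holds for a ternary teacher if $|S\cap S_0|=o(k)$.

*Proof.* In both settings the limiting population laws are centered Gaussians. Let $u$ be the restriction of $w$ to its fraction $x$ of largest couplings, and let $q=\lim\|u\|^2$.

Apply (5) to $(u,w)$. The law $\pi$ lives on a half-plane of $\pi_0$-measure $1/2$, and $\mathrm{KL}(\pi\|\pi_0)\le\ln2$. Hence $\pi$ is $\pi_0$ conditioned on that half-plane. Its first marginal then has relative entropy $I(q)$, by (1).

Applying (5) to $(u,0)$ gives $I(q)\le x\ln2$, that is, $q\le Q_*(x)$. Since $Q_*(0+)=0$, the squares are uniformly integrable. The limiting profile thus has second moment one and is admissible.

For two solutions at limiting angle $\vartheta$, the law $\pi$ lives on a set of $\pi_0$-measure $\frac12-\frac\vartheta{2\pi}$. Then (5) forces $\vartheta=0$. ∎

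*Proof of Theorem 4.* Let $\mathcal C$ be a closed set of laws, and let $\mathcal C^\eta$ be its closed $\eta$-neighborhood in the bounded Lipschitz metric. Fix $S$ of size $k$. Let $p(\mathcal C^\eta)$ be the probability that $S$ is separable and that its maximal-margin solution has profile in $\mathcal C^\eta$.

By rotation invariance, that solution is uniform on the sphere given separability. Represent it as $g/\|g\|$ with $g$ Gaussian. The event $|\,\|g\|/\sqrt k-1|\le\eta$ is independent of the direction and has probability tending to one. Cover's bound and Sanov's theorem give, at $\alpha=\alpha_c+c\rho$,
$$\begin{aligned}\frac1k\ln\Big[\binom Nkp(\mathcal C^\eta)\Big]&\le\ln\frac e\rho+\ln\frac{e\alpha}\rho-\frac\alpha\rho\ln2-\inf_{\mathcal C^{2\eta}}\mathrm{KL}(\cdot\|\gamma)+o(1)\\&=-c\ln2+D-\inf_{\mathcal C^{2\eta}}\mathrm{KL}(\cdot\|\gamma)+o(1).\end{aligned}\tag{8}$$
Relative entropy has compact level sets, so the infimum tends to the infimum over $\mathcal C$ as $\eta\to0$.

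Take $\mathcal C=\mathcal A$ and $c=\varepsilon$. By Lemma 1, (8) is at most $-\varepsilon/2$ for small $\eta$. By Lemma 4, whp every separable $S$ is among those counted. This proves non-existence in (i). Existence is proved in Appendix C.

For (ii), choose $\rho$ with $\alpha=\alpha_c(\rho)$. By (i), the student has between $k(1-\varepsilon/L)$ and $k(1+\varepsilon/L)$ couplings. Enlarge its support to a set $S$ of the latter size. For this size, (8) holds with $-c\ln2=\varepsilon+o(1)$.

Let $\mathcal C$ consist of the admissible laws at distance at least $\zeta$ from $\nu_*$. By Lemma 1 and Pinsker's inequality, $\inf_{\mathcal C}\mathrm{KL}(\cdot\|\gamma)>D$. So (8) is negative for small $\varepsilon$ and $\eta$. With Lemma 4, this shows that the profile of the maximal-margin solution on $S$ is within $\zeta+o(1)$ of $\nu_*$. Its overlap with the student tends to one, which proves (ii).

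Part (iii) is Lemma 3(b) with $U=0$. ∎

## VII. Conclusions

In the sparse limit, diluted learning is governed by the single function $I(q)$. It fixes the capacity, the law of the couplings and the $L_0$ learning curve. For a ternary teacher, the $L_0$ student starts to learn when memorizing the labels requires more couplings than the teacher has, up to an error $o(\rho)$ in the load. The advantage over $L_1$ reported in [1] becomes a factor $4\ln2$ in the number of examples.

The theorems assume Gaussian patterns and small $\rho$. We have not estimated $\rho_0$, so they do not decide the order of the transition at the value $\rho=0.05$ used in [1]. Theorem 1 concerns the spherical constraint and does not cover convex programs with other normalizations [9,10]. It remains open whether an efficient algorithm can reach the second and third terms of (3).

## Appendix A: The optimal profile

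Replace $\sqrt q\,Z$ in (1) by a Brownian motion $B_q$. Then $m_q$ is a martingale with $dm=mR(y)\,dB/\sqrt{1-q}$, where $y=B_q/\sqrt{1-q}$. Itô's formula gives
$$I'(q)=\frac{\mathbb E[mR(y)^2]}{2(1-q)}=\frac{\mathbb E[\varphi(y)R(y)]}{1-q}=\frac{\mathbb ER(\sqrt qZ)}{\sqrt{2\pi(1-q)}} .$$
The even part of $R$ is $\varphi(y)/[2\Phi(y)\Phi(-y)]$. Owen's identity [17] reads
$$\Phi(y)\Phi(-y)=\frac1\pi\int_0^1\frac{e^{-y^2(1+t^2)/2}}{1+t^2}\,dt .$$
Therefore
$$I'(q)=\frac{\omega(q)}{\pi\sqrt{1-q}},\qquad\omega(q)=\mathbb EF(qZ^2/2),\qquad\frac1{F(z)}=\frac4\pi\int_0^1\frac{e^{-zt^2}}{1+t^2}\,dt .\tag{9}$$
Since $F$ increases from $F(0)=1$ and grows like $\sqrt z$, the properties of $I$ stated in Sec. II follow.

**Bounds on $\omega$.** Let $\mu_j(z)$ be the mean of $t^{2j}$ under the density proportional to the last integrand. Then
$$F'=F\mu_1,\qquad F''=F(2\mu_1^2-\mu_2),\qquad F'''=F(6\mu_1^3-6\mu_1\mu_2+\mu_3).$$
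A decreasing density is a mixture of uniform laws on intervals $[0,y]$. So $(2j+1)\mu_j$ is a moment sequence, and Cauchy–Schwarz gives
$$\mu_2\ge\tfrac95\mu_1^2,\qquad\mu_3\ge\tfrac{25}{21}\mu_2^2/\mu_1 .$$
It follows that $F''\le0.2F\mu_1^2$. Minimizing over $\mu_2$ gives $F'''\ge-1.56F\mu_1^3$.

Since $\mu_1'=\mu_1^2-\mu_2\le-0.8\mu_1^2$, both $F\mu_1^2$ and $F\mu_1^3$ decrease. At zero, $\mu_1=4/\pi-1$ and $\mu_2=1-8/(3\pi)$. Hence $F''\le0.015$ and $F'''\ge-0.032$ for all $z\ge0$. Using $\mathbb EZ^4=3$ and $\mathbb EZ^6=15$, we obtain
$$\omega''\le0.012,\qquad\omega'''\ge-0.06,\qquad0.136\le\omega'(0)\le0.137,\qquad\omega''(0)\ge-0.002 .$$
Integrating on $[0,1]$ gives $\omega''\ge-0.062$, $\ 0.104\le\omega'\le0.15$ and $1\le\omega\le1.15$.

**Convexity.** Write $p_*(g)=e^{-V(v)}$ with $v=g^2$. We show that $V$ is convex. Put $\tau=\ln I'$, so that $V=\ln\tau'-\frac32\tau+\text{const}$ and $dv/dq=-v\tau'$. Then
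$$v^2\tau'^4\,V''(v)=\tau'\tau'''-2\tau''^2+\tau'^2\tau''-\tfrac32\tau'^4 .$$
Let $s=1-q$, $\ b=2s\omega'/\omega$, $\ c=s^2\omega''/\omega$ and $d=s^3\omega'''/\omega$. By (9),
$$\tau'=\frac{1+b}{2s},\qquad\tau''=\frac{1+2c-b^2/2}{2s^2},\qquad\tau'''=\frac{1+d-\frac32bc+b^3/4}{s^3}.$$
Substituting,
$$32s^4v^2\tau'^4V''=1+12b-12b^3-5b^4+16(1+b)d-c\,(56+8b-16b^2+64c).$$
The bounds on $\omega$ give $0.18s\le b\le0.3$, $\ d\ge-0.06$ and $-0.062\le c\le0.012s$. The right side is therefore at least $0.04+9b-0.7s>0$.

**Proof of Lemma 1.** By the Hardy–Littlewood–Pólya theorem, admissibility says that $g^2$ under $\nu$ is dominated in convex order by $g^2$ under $\nu_*$. So $\nu$ lives on the support of $\nu_*$, and $\int V(g^2)\,d\nu\le\int V(g^2)\,d\nu_*$. The logarithmic singularity of $V$ at zero is handled by monotone approximation. The lemma follows from
$$\mathrm{KL}(\nu\|\gamma)=\mathrm{KL}(\nu\|\nu_*)-\int V(g^2)\,d\nu+\tfrac12\ln(2\pi e).\qquad∎$$

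## Appendix B: Building solutions from fresh columns

We combine three known ideas: repair with a fresh block of coordinates [18], successive column selection as in sparse regression codes [19], and steering the margins along a diffusion [20]. Throughout, $\kappa_0=L^{-2}$ and $M=O(kL)$.

**Lemma 5 (repair).** Suppose that $\|(\kappa_0-u)_+\|\le2\sqrt kL^{-5}$, and let $\Gamma$ consist of $k/L^2$ fresh columns. Whp some $v$ with $\|v\|\le L^{-3}$ satisfies $u+\Gamma v>0$.

*Proof.* Put $t=L^{-3}$. By the minimax theorem, it suffices that $z\cdot u/t+\|\Gamma^Tz\|>0$ for all unit $z\ge0$. By Gordon's inequality, this fails with probability at most $2P(\|h\|\le\|(u/t+g)_-\|)$. Here $\|h\|\sim\sqrt k/L$, while whp
$$\|(u/t+g)_-\|\le2\sqrt kL^{-2}+\|(L+g)_-\|\le2\sqrt kL^{-2}+\sqrt Me^{-L^2/4}=o(\sqrt k/L).\qquad∎$$

**Selection step.** Given a target $d\in\mathbb R^M$, inspect $m/f$ fresh columns and keep the $m$ with the largest scalar product with $d$. Let $h_f=(1+o(1))\sqrt{2\ln(1/f)}$ be the mean of the top fraction $f$ of a standard Gaussian. Give each kept column the weight $\|d\|/(mh_f)$.

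The components orthogonal to $d$ are independent of the selection. For $m$ proportional to $N$, the margins therefore increase by
$$d+\frac{\|d\|}{h_f\sqrt m}\,g+e,\qquad\|e\|=o(\sqrt N),\tag{10}$$
where $g$ is a new standard Gaussian vector.

**Proof of Lemma 3(a).** Take one step with $d=(\kappa_0-u)_+$, $\ m=kL^{12}$ and $f=4m/N$. Its $L_1$ cost is $\|d\|/h_f$, as required. The noise in (10) has norm $O(\sqrt kL^{-11/2})$. Lemma 5 then completes the solution at $L_1$ cost $o(\sqrt k)$. ∎

**Proof of Lemma 3(b).** Let $Y_t$ be a Brownian motion started at $U$ and conditioned, given $U$, on $Y_s>\kappa_0$. By Doob's transform and Girsanov's theorem, it solves $dY=\beta\,dt+dB$, with
$$\beta(t,z)=\frac1{\sqrt{s-t}}R\Big(\frac{z-\kappa_0}{\sqrt{s-t}}\Big),\qquad\frac12\mathbb E\int_0^s\beta^2dt=-\mathbb E\ln\Phi\Big(\frac{U-\kappa_0}{\sqrt s}\Big).$$
We have $Y_{s'}\to Y_s$ in mean square as $s'\uparrow s$. On $[0,s']$ the drift is smooth and uniformly Lipschitz in $z$, so the Euler scheme converges in mean square.

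Choose $s'$ and the time step $\Delta$, depending on $\rho$ but not on $N$, so that the final Euler variable $\hat Y$ satisfies $\mathbb E(\kappa_0-\hat Y)_+^2\le kL^{-10}/M$. We may also require that the Euler drifts $\beta_j$ satisfy $\sum_j\Delta\,\mathbb E\beta_j^2\le\mathbb E\int_0^s\beta^2dt+o(1)$.

At step $j$, use (10) with $f=\rho L$ and $m_j=M\Delta\,\mathbb E\beta_j^2/h_f^2$. The target $d$ is $\Delta\beta(j\Delta,\cdot)$ applied to the current margins. The noise amplitude tends to $\sqrt\Delta$. By induction, the empirical law of the margins converges, with its second moment, to that of the Euler scheme.

The total $\sum_jm_j$ obeys the stated bound, and only $O(N/L)$ columns are inspected. Lemma 5 finishes the construction. The algorithm consists of a bounded number of sorting steps and one linear program. ∎

## Appendix C: Existence up to the capacity

Let $\alpha=\alpha_c-\varepsilon\rho$, so that $M\ln2=kL+O(k\ln L)$. We count separable supports through their maximal-margin solutions. A fractional moment bounds the probability of existence from below, and concentration amplifies it, in the spirit of [21]. Constants may depend on $\varepsilon$ but not on $\rho$.

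**Step 1: allowed directions.** Put $Q_\delta(x)=(1-\delta)Q_*(x)+\delta x$. Let $\mathcal G$ be the set of unit vectors in $\mathbb R^k$ such that $\|w_A\|^2\le Q_\delta(|A|/k)$ for every set $A$ of coordinates.

Draw $k$ independent copies of $g_\delta=\mathrm{sign}(g)\sqrt{(1-2\delta)g^2+2\delta}$, with $g\sim\nu_*$, and normalize the vector. It lies in $\mathcal G$ whp. For $x$ away from $0$ and $1$, this follows from the law of large numbers and $Q_{2\delta}<Q_\delta$. Near the endpoints it follows from
$$Q_\delta'(1)=\delta<2\delta\le g_\delta^2\le Q'_{2\delta}(0)<Q'_\delta(0).$$

The differential entropies of $g_\delta$ and $g$ differ by $\mathbb E\ln[(1-2\delta)|g/g_\delta|]$, which tends to zero with $\delta$. By a change of measure, we can thus fix $\delta$ so that $\mathcal G$ has spherical measure at least $e^{-k(D+\varepsilon/10)}$.

**Step 2: good supports.** Fix $S$ of size $k$, and restrict all rows to $S$. For a set $T$ of $k$ rows, let $\{\xi:\xi\cdot w=\kappa\}$, with $\|w\|=1$ and $\kappa>0$, be the hyperplane through them. Call $S$ *good* if, for some $T$:

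- $w\in\mathcal G$ and $\kappa\in[\kappa_0,2\kappa_0]$;
- $\kappa w$ lies in the convex hull of the rows in $T$;
- every other row has $\xi\cdot w>\kappa$.

Then $\kappa w$ is the point nearest the origin in the convex hull of all rows. Hence $T$ is unique.

Write the rows in $T$ as $\kappa w+W_\mu$, where $W$ is a $k\times(k-1)$ matrix in an orthonormal basis of $w^\perp$. By the affine Blaschke–Petkantschin formula [22], this change of variables has Jacobian proportional to $|\det(\mathbf 1,W)|$. So $w,\kappa,W$ are independent, $w$ is uniform, and $\kappa\sim|N(0,1/k)|$. The law of $W$ is Gaussian, tilted by
$$|\det(\mathbf 1,W)|=|\mathbf 1\cdot n|\prod_{i<k}d_i .$$
Here $n$ is a unit normal to the columns of $W$, and $d_i$ is the distance of column $i$ from the span of the earlier columns. Before tilting, $\pm n$ is uniform and the $d_i$ are chi variables, all independent.

The convex hull condition says that $n$ or $-n$ lies in the positive orthant. There $|\mathbf 1\cdot n|\ge1$, while $\mathbb E|\mathbf 1\cdot n|\le1$. The condition therefore has tilted probability at least $2^{1-k}$. Thus
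$$p=P(S\text{ is good})\ge\binom Mk\,e^{-k(D+\varepsilon/10)}\,2^{-k}\,\Phi(-2\kappa_0)^{M-k}\,P(\kappa_0\le\kappa\le2\kappa_0).$$
The restriction on $\kappa$ and the shift of the margin cost a factor $e^{-O(k/L)}$. By Stirling's formula and (3), the number $\mathcal Z$ of good supports satisfies
$$\mathbb E\mathcal Z\ge e^{\varepsilon k/2}.\tag{11}$$

**Step 3: the information in a subset of columns.** Let $P_*$ be the law conditioned on $S$ being good. For $A\subset S$ of size $a=xk$, let $f_A$ be the density of the columns $X_A$ under $P_*$, relative to the Gaussian law. Write $\mathcal D_{1+\theta}(f)=\theta^{-1}\ln\mathbb Ef^{1+\theta}$ for the Rényi divergence, which increases with $\theta$.

We claim that there are $\theta\in(0,1)$ and $c>0$ such that
$$\mathcal D_{1+\theta}(f_A)\le aL-ca\sqrt L+\ln\Big[k\binom ka\Big]\qquad\text{whenever } 1-x\ge\frac\varepsilon{3L}.\tag{12}$$
The case $a=0$ is trivial. By convexity of $f\mapsto\mathbb Ef^{1+\theta}$, we may condition on $(T,w,\kappa)$. The divergence is then a sum over the block $T$ and the other rows. Put $q=\|w_A\|^2$. Since $w\in\mathcal G$, we have $q\le3x$ and $1-q\ge\delta(1-x)$.

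*The block $T$.* Let $\Pi$ project onto the orthogonal complement of the first $a$ columns of $W$. By Cauchy–Binet, the principal minors of $\Pi$ of order $k-a$ sum to one. One of them, $\det\Pi_{JJ}$, is thus at least $\binom ka^{-1}$.

For Gaussian $g$, the density of $(\Pi g)_J$ is at most $\binom ka^{1/2}$ times the standard one, because $\Pi_{JJ}$ is bounded by the identity. Hence $P(\Pi g\ge0)\le2^{a-k}\binom ka^{1/2}$.

Before tilting, and given the first $a$ columns, $\pm n$ is uniform in the range of $\Pi$ and independent of the later $d_i$. Also $|\mathbf 1\cdot n|\le\sqrt k$. The density $H$ of these $a$ columns under $P_*$ therefore obeys
$$H\le\sqrt k\,2^a\binom ka^{1/2}\prod_{i\le a}\frac{d_i}{\mathbb Ed_i},\qquad\text{so}\qquad\tfrac12\ln\mathbb EH^4\le\ln\Big[k\binom ka\Big]+Ca .$$

Take an orthonormal basis of $\mathbb R^A$ starting with $w_A/\sqrt q$. The law of $W$ is invariant under rotations of $w^\perp$, so in this basis the columns of the block $X_{T,A}$ are distributed as
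$$\kappa\sqrt q\,\mathbf 1+\sqrt{1-q}\,W^{(1)},\quad W^{(2)},\ \dots,\ W^{(a)} .$$
By Cauchy–Schwarz, the divergence $\mathcal D_2$ of the block is at most
$$\tfrac12\ln\mathbb EH^4+k\,\mathcal D_3\big(N(\kappa\sqrt q,1-q)\big).$$
A Gaussian integral bounds the last divergence by $-\frac12\ln(1-q)+\frac32\kappa^2q$, which is at most $Cx\ln L$. The block thus contributes at most $\ln[k\binom ka]+Ca\ln L$.

*The other rows.* Each has density $m=\Phi(y)/\Phi(-\kappa)$, where $y=(\sqrt qZ-\kappa)/\sqrt{1-q}$. Call its divergence $J_\theta(q)$.

For standard Gaussians $Z_1,Z_2$ of correlation $q$,
$$\Phi(-\kappa)^2\,\mathbb Em^2=P(Z_1,Z_2>\kappa)=\Phi(-\kappa)-\int_q^1\frac{e^{-\kappa^2/(1+t)}}{2\pi\sqrt{1-t^2}}\,dt .$$
So $J_\theta\le J_1\le\ln2+C\kappa-c_1\sqrt{1-q}$, with an absolute constant $0<c_1<1$. Put $u=1-x$ and $u_0=c_1^2\delta/4$. For $\varepsilon/(3L)\le u\le u_0$,
$$MJ_\theta\le aL+kL\big(u-c_1\sqrt{\delta u}\big)+O(k\ln L)\le aL-ck\sqrt L .$$

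For $u\ge u_0$, the value of $q$ is bounded away from one. As in Appendix A, Itô's formula gives
$$J_\theta'(q)=\frac{(1+\theta)\,\mathbb E[m^{1+\theta}R(y)^2]}{2(1-q)\,\mathbb Em^{1+\theta}} .$$
This converges uniformly to $I'(q)$ as $\theta,\kappa\to0$. For any $\eta>0$ we can thus fix $\theta$ so that $J_\theta(q)\le I(q)+\eta q$ for all small $\rho$. By convexity of $I$,
$$I(q)\le I(Q_\delta(x))\le(1-\delta)x\ln2+\delta I(x)\le(\ln2-c)\,x .$$
Taking $\eta$ small gives $MJ_\theta\le(1-c')aL$. Adding the contribution of the block proves (12) in both ranges of $u$.

**Step 4: a fractional moment.** Given $X_S$, a support meeting $S$ exactly in $A$ is good with probability $pf_A$. Such supports form a fraction at most $e^{-aL}$ of all supports. Those with $k-a<\varepsilon k/(3L)$ number at most $e^{(\varepsilon/3+o(1))k}$, which is below $\mathbb E\mathcal Z$ by (11). Therefore
$$\mathbb E_*[\mathcal Z\mid X_S]\le2Y\,\mathbb E\mathcal Z,\qquad Y=\sum_{A:\ k-a\ge\varepsilon k/(3L)}e^{-aL}f_A\ \ge1 .$$
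Subadditivity of $t^\theta$, the identity $\mathbb E_*f_A^\theta=\mathbb Ef_A^{1+\theta}$ and (12) give
$$\mathbb E_*Y^\theta\le k\sum_a\binom ka^2e^{-\theta ca\sqrt L}\le k\big(1+e^{-\theta c\sqrt L/2}\big)^{2k}.$$
By symmetry and Jensen's inequality, for small $\rho$ and large $N$,
$$P(\mathcal Z>0)=\mathbb E\mathcal Z\cdot\mathbb E_*[1/\mathcal Z]\ge\tfrac12\big(\mathbb E_*Y^\theta\big)^{-1/\theta}\ge e^{-kL^{-10}} .$$

**Step 5: amplification.** The minimum of $\|(\kappa_0-Xw)_+\|$ over unit vectors with at most $k$ couplings is a 1-Lipschitz function of $X$. It vanishes when $\mathcal Z>0$. By Gaussian concentration, its mean is at most $\sqrt{2k}L^{-5}$, and whp it is at most $2\sqrt kL^{-5}$.

Lemma 5 turns a minimizer into an exact solution, using $k/L^2$ further columns. Setting these columns aside in advance, and subtracting their number from $k$, changes $N\alpha_c$ by only $O(k/L)$. Since $\varepsilon$ is arbitrary, this proves existence in Theorem 4(i). ∎

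## Appendix D: Location of the $L_0$ transition

**The dichotomy.** Suppose that $\lambda=1$. For any solution with at most $k$ couplings, (7) gives
$$1\ge x+b\ge x+1-I(x)/\ln2\ge1 .$$
Strict convexity of $I$ forces $x\in\{0,1\}$. Equality gives $r=x$ and $b=1-x$. So all such solutions are informed or uninformed. Extra patterns only remove solutions, so the dichotomy extends from $\alpha=\alpha_c-\varepsilon\rho$ to every larger $\alpha$.

**Below the capacity.** Let $\alpha\le\alpha_c-\varepsilon\rho$. Along a sequence of supposed counterexamples, we may assume that $\lambda\in[0,1]$ exists. Theorem 2 settles $0<\lambda<1$. If $\lambda=0$, monotonicity in $\alpha$ gives $\|w\|_0=o(k)$, and so $|r|\le\sqrt x\to0$.

If $\lambda=1$, apply Theorem 4(i) to the columns outside $S_0$, allowing $k(1-\varepsilon/(2L))$ couplings. This lowers $N\alpha_c$ by $(\varepsilon/(2\ln2)+o(1))k$, which is less than $\frac34\varepsilon k$. A solution of that size therefore exists. An informed student would then omit $uk$ of the teacher's couplings, with $\varepsilon/(2L)\le u=o(1)$, and would use at most $uk$ others.

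There are at most $e^{ukL+2k}$ such supports for each $u$. Given the patterns on one of them, the labels are independent. The likelier value of each label has mean probability $1-\arcsin(\sqrt u)/\pi$. By Cover's bound, the expected number of separable supports of this kind is at most
$$2e^{ukL+2k}(eM/k)^ke^{-M\sqrt u/\pi}\le e^{-ck\sqrt L}.$$
Summing over the at most $k$ values of $u$ shows that every student is uninformed.

**Above the capacity.** It suffices to exclude uninformed solutions with at most $k$ couplings at $\alpha=\alpha_c+\varepsilon\rho$. Enlarge the support of such a solution to a set $S$ of size $k$, using columns outside $S_0$. Then $A=S\cap S_0$ has size $a=o(k)$. By Lemma 4, the maximal-margin solution on $S$ has its profile in $\mathcal A^\eta$.

Relative to random labels, $X_S$ has density
$$\Lambda_A=\prod_\mu m_q\big(\xi^\mu\cdot w^0_A/\sqrt q\big),\qquad q=a/k,$$
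with $\Lambda_\emptyset=1$. Under the teacher's law, $\mathbb E\Lambda_A=(1+\frac2\pi\arcsin q)^M$. Since $2/(\pi\ln2)<0.92$, this is at most $e^{0.95aL}$ when $q$ is below a small constant. By Markov's inequality, all such $A$ satisfy $\Lambda_A\le e^{0.97aL+k/L}$, except with probability at most
$$e^{-k/L}(1+\rho^{0.02})^k\to0 .$$

For each $A$, the supports with $S\cap S_0=A$ form a fraction at most $e^{-aL}$ of all supports. The expected number of supports $S$ as above that also obey the bound on $\Lambda_A$ is therefore at most
$$\binom Nkp(\mathcal A^\eta)\,e^{k/L}(1+\rho^{0.03})^k .$$
By (8), the product $\binom Nkp(\mathcal A^\eta)$ is at most $e^{-\varepsilon k/2}$. The expectation tends to zero, which proves Theorem 3. ∎
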